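\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Asymptotic symmetry for the fractional $\infty$-Laplacian]
{Sharp asymptotic symmetry and non-uniqueness for the evolution driven by the fractional $\infty$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_tu=\Delta_\infty^su$ of the non-local Tug-of-War game in $\R^N$, for $N\geq2$ and $s\in(\frac12,1)$. Del Teso, Endal, Jakobsen and V\'azquez asked whether its solutions become radial for large times. We prove that they do. Every viscosity solution with a non-trivial datum $0\leq u_0\leq A(1+|x|)^{-1-2s}$ converges, uniformly in relative error, to a multiple of the one-dimensional fractional heat kernel evaluated at $|x|$. Data that change sign are treated as well.

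We then identify the rate. The relative error is $O(t^{-(1-\frac1{2s})})$, and there are solutions whose distance from all radial functions has exactly this order.

Lastly, we answer in the negative the question of uniqueness of viscosity solutions, as defined by the same authors. For one smooth, compactly supported datum there is a continuum of solutions. One of them is smooth, and the game values do not converge to it.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq 2$ and $s\in(\frac12,1)$. We study the Cauchy problem:
\begin{equation}\label{CP}
\partial_tu=\Delta_\infty^su\quad\mbox{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
where $\Delta_\infty^s$ is the fractional $\infty$-Laplacian of Bjorland, Caffarelli and Figalli \cite{BCF}. For a unit vector $y$ and a bounded continuous function $\phi$ of class $C^2$ near $x$, put:
\begin{equation*}
L_y\phi(x)\doteq\int_0^\infty\big(\phi(x+\eta y)+\phi(x-\eta y)-2\phi(x)\big)\dd\mu_s(\eta),\qquad
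\mathrm{d}\mu_s(\eta)\doteq\frac{C_s}{\eta^{1+2s}}\dd\eta.
\end{equation*}
When $\nabla\phi(x)\neq0$, then $\Delta_\infty^s\phi(x)=L_y\phi(x)$ with $y=\frac{\nabla\phi(x)}{|\nabla\phi(x)|}$. The constant $C_s$ is chosen so that on the real line this operator, denoted by $L$, has the symbol $-|\xi|^{2s}$. We write $P_t(r)$ for the heat kernel of $L$, and we set:
$$\alpha\doteq 2s\in(1,2),\qquad \beta\doteq1-\frac1{2s}\in\big(0,\tfrac12\big).$$

The operator $\Delta_\infty^s$ comes from a non-local variant of the game in \cite{PSSW}. It is the endpoint $p=\infty$ of the geometric fractional $p$-Laplacians, whose game was constructed by Lewicka \cite{L}. The theory of (\ref{CP}) is due to del Teso, Endal, Jakobsen and V\'azquez \cite{DEJV}. They constructed viscosity solutions and proved, for those solutions and for non-trivial, non-negative data decaying like $|x|^{-1-2s}$ or faster, the global Harnack principle \cite[Theorem 2.13]{DEJV}:
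\begin{equation}\label{GHP}
c\,P_t(|x|)\leq u(x,t)\leq C\,P_t(|x|)\qquad\mbox{for all }x\in\R^N,\ t\geq1.
\end{equation}
Two problems are posed in \cite[Section 9]{DEJV}. Do solutions approach a radial profile, or do they keep some distortion? Are viscosity solutions unique? For local equations driven by the $\infty$-Laplacian, convergence to a radial profile was proved in \cite{PV}. For (\ref{CP}), we know of no large time result beyond (\ref{GHP}). Among recent related works, \cite{DRR} treats the dynamic programming principle of $\Delta_\infty^s$, and \cite{F} treats the evolution for a different non-local $\infty$-Laplacian. Here we answer both questions.

\subsection{Large time behaviour.}
Solutions are always bounded, continuous viscosity solutions, as recalled in Definition \ref{def}. Our first result holds for all of them, however they are constructed.

\begin{theorem}\label{th1}
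Let $u_0$ be continuous with $|u_0(x)|\leq A(1+|x|)^{-1-2s}$, and let $u$ be any solution of (\ref{CP}). Then there is $M\in\R$ such that:
$$E(t)\doteq\sup_{x\in\R^N}\Big|\frac{u(x,t)}{P_t(|x|)}-M\Big|\to0\qquad\mbox{as }t\to\infty.$$
If $M\neq0$, then $E(t)=O(t^{-\beta})$. If $u_0\geq0$ and $u_0\not\equiv0$, then $M>0$ and $E(t)\leq Ct^{-\beta}$ for all $t\geq1$, with $C$ depending only on $s$ and $u_0$.
\end{theorem}

We claim no rate when $M=0$. A translation of the kernel produces a relative error of the order $t^{-1/(2s)}$, which is smaller than $t^{-\beta}$. Nevertheless, the exponent $\beta$ cannot be improved, even when $MP_t(|x|)$ is replaced by an arbitrary radial function:

\begin{theorem}\label{th2}
There is a Lipschitz datum $0<u_0\leq A(1+|x|)^{-1-2s}$, radial outside of a compact set, such that every solution of (\ref{CP}) satisfies:
$$\liminf_{t\to\infty}\;t^\beta\cdot\frac{u(t^{1/\alpha}e_1,t)-u(t^{1/\alpha}e_2,t)}{P_t(t^{1/\alpha})}>0.$$
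\end{theorem}

Thus the distortion always disappears, but with an exponent that tends to $0$ as $s\to\frac12$.

\subsection{Tug-of-War and uniqueness.}
Consider the gradient-free average from \cite{DEL}, whose counterpart on cones is the basis of \cite{L}:
$$\A_\epsilon\phi(x)\doteq\frac12\Big(\sup_{|y|=1}+\inf_{|y|=1}\Big)\fint_\epsilon^\infty\phi(x+\eta y)\dd\mu_s(\eta).$$
Dynamic programming for the game with terminal payoff $u_0$ leads to the iterates:
\begin{equation}\label{game}
u_\epsilon(\cdot,t)\doteq\A_\epsilon^{\lfloor t/\tau_\epsilon\rfloor}u_0,\qquad \tau_\epsilon\doteq\frac1{2\mu_s((\epsilon,\infty))}=\frac{s\epsilon^{2s}}{C_s}.
\end{equation}
This is the scheme of \cite{DEJV} with the largest admissible time step. By \cite[Theorem 2.2]{DEJV} and its proof, for bounded, uniformly continuous $u_0$ there is a sequence $\epsilon\to0$ along which $u_\epsilon$ converges, locally uniformly in $\R^N\times[0,\infty)$, to a solution of (\ref{CP}).

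\begin{theorem}\label{th3}
There is a non-negative radial datum $u_0(x)=U_0(|x|)$ in $C_c^\infty(\R^N)$ such that:
\begin{enumerate}[leftmargin=8mm]
\item[(i)] the smooth function $v(x,t)=(P_t*U_0)(|x|)$ solves (\ref{CP}), but $u_\epsilon$ does not converge to $v$ locally uniformly along any sequence $\epsilon\to0$;
\item[(ii)] the constants $M$ of the solutions to (\ref{CP}) cover an interval of positive length.
\end{enumerate}
\end{theorem}

So uniqueness and comparison fail in the class of \cite{DEJV}, and $M$ is not a function of $u_0$. For the stationary Dirichlet problem, non-uniqueness caused by flat parts of solutions was observed in \cite[Section 2.3]{BCF}, and part (ii) uses the same mechanism. Whether (\ref{CP}) is well posed in some smaller class, also asked in \cite{DEJV}, is not addressed here.

\subsection{The method.}
Theorem \ref{th3} (i) builds on the gradient-free average of \cite{DEL,L}. Away from critical points, the first order term aligns both extremal directions in $\A_\epsilon$ with the gradient, and a misalignment by an angle $m$ has a cost of order $m^2$ (see \cite[Lemma 3.3]{L}). In \cite[Sections 8 and 9]{L}, following the program of \cite{PS}, alignment converts a radial barrier into a fixed gain for one player near a boundary point, and these gains are concatenated over scales.

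Problem (\ref{CP}) has no boundary, but the origin plays a similar role. For a radial barrier, alignment confines the motion to a line through the origin. Since $s>\frac12$, the stable process on that line hits the origin, and the probability of not having done so by time $t$ has order $t^{-\beta}$ \cite{Port}. Heuristically, the line is forgotten at the hitting time.

To turn this into a proof, we enclose $u$ between an upper barrier with a sink at the origin and a lower barrier with a source there. The sum of the two intensities is prescribed, but its division is decided by feedback from the unknown value $u(0,t)$. The difference of the barriers is then explicit, whatever $u$ does. For Theorem \ref{th2} we need non-radial barriers, and there the quadratic cost of misalignment makes the non-linear error negligible.

\subsection{Outline of the paper.}
Section \ref{sec2} contains the definitions and the kernel estimates. In section \ref{sec3} we prove comparison with a class of non-monotone radial barriers. The coupled barriers and the proof of Theorem \ref{th1} are in section \ref{sec4}. Theorems \ref{th2} and \ref{th3} are proved in sections \ref{sec5} and \ref{sec6}. Unless stated otherwise, the positive constants $c,C$ depend only on $s$.

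\section{Viscosity solutions and the one-dimensional kernel}\label{sec2}

\begin{definition}\label{def}
A bounded continuous $u:\R^N\times[T,\infty)\to\R$ is a \emph{subsolution} if the following holds for all $x_0\in\R^N$ and $t_0>T$. Let $\phi$ be bounded and uniformly continuous on a strip $\R^N\times(t_0-\rho,t_0+\rho)$ and $C^2$ near $(x_0,t_0)$, and let $u-\phi$ attain its maximum over the strip at $(x_0,t_0)$. Then:
$$\partial_t\phi(x_0,t_0)\leq L_y\phi(x_0,t_0)$$
for some unit vector $y$, which must be parallel to $\nabla\phi(x_0,t_0)$ when this gradient is not zero. We call $u$ a \emph{solution} if both $u$ and $-u$ are subsolutions.
\end{definition}

This is the notion of \cite[Section 4]{DEJV}, the parabolic form of the stable notion in \cite[Section 2.3]{BCF}. As usual, nothing changes if the maximum is required to be strict or global in time. Solutions are preserved by translations, by multiplication with real constants, and by the scaling:
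\begin{equation}\label{scal}
u\mapsto \lambda^{1/\alpha}u(\lambda^{1/\alpha}x,\lambda t),\qquad\lambda>0,
\end{equation}
which leaves $P_t(|x|)$ invariant. We say that $u$ \emph{vanishes at infinity} if $u(x,t)\to0$ as $|x|\to\infty$, uniformly on bounded time intervals.

\begin{lemma}\label{decay}
If $u_0(x)\to0$ as $|x|\to\infty$, then every solution of (\ref{CP}) vanishes at infinity.
\end{lemma}
\begin{proof}
Fix a smooth $w:\R^N\to[0,1]$ with $w(0)=0$ and $w=1$ outside of the unit ball. Then $|L_yw|\leq C$ for all $y$. For $z\in\R^N$ and $R,\theta,T'>0$, let:
$$\phi(x,t)=\sup_{B_R(z)}|u_0|+\|u\|_{L^\infty}\Big(w\big(\frac{x-z}R\big)+CtR^{-\alpha}\Big)+\frac\theta{T'-t}.$$
A positive supremum of $u-\phi$ over $t<T'$ would be attained in $B_R(z)\times(0,T')$. This is impossible, as $\partial_t\phi>L_y\phi$ for all $y$. The same holds for $-u$, so $|u(z,t)|\leq\sup_{B_R(z)}|u_0|+C\|u\|_{L^\infty}tR^{-\alpha}$. It remains to take $R=|z|/2$.
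\end{proof}

Let $P^{(n)}_t(r)$ be the radial profile of the heat kernel of $-(-\Delta)^s$ in $\R^n$, so that $P=P^{(1)}$. There is $C_0\geq1$ such that for $n=1,3,5,7$:
\begin{equation}\label{BG}
\frac1{C_0}\leq \frac{(t^{1/\alpha}+|r|)^{n+\alpha}}{t}P^{(n)}_t(r)\leq C_0,\qquad \partial_rP^{(n)}_t=-2\pi rP_t^{(n+2)}.
\end{equation}
The bounds follow from \cite{BG}. The identity holds for Gaussians and is inherited by subordination, as in \cite{BJ}. Together with $\alpha t\partial_tP=-P-r\partial_rP$, they yield:
\begin{equation}\label{der}
|\partial_r^jP_t(r)|+t|\partial_t\partial_r^jP_t(r)|\leq\frac{Ct}{(t^{1/\alpha}+|r|)^{1+\alpha+j}}\qquad\mbox{for }j=0,1,2.
\end{equation}
We put $P_t=0$ for $t\leq0$. A small rotation of the contour in $P_t(r)=\frac1\pi\mathrm{Re}\int_0^\infty e^{i|r|\xi-t\xi^\alpha}\dd\xi$ shows that $P$ is smooth on $\{r\neq0,\ t\geq0\}$, up to $t=0$.

Our barriers are built from the following functions. For a Borel $\chi:(0,\infty)\to[0,1]$, define:
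$$K_\chi(r,t)\doteq\beta\int_0^\infty\chi(\tau)\big(P_t(r)-P_{t-\tau}(r)\big)\frac{\mathrm{d}\tau}{\tau^{1+\beta}},\qquad F_\chi\doteq K_\chi(\cdot,1).$$

\begin{lemma}\label{lemK}
\begin{enumerate}[leftmargin=8mm]
\item[(i)] We have $K_\chi(r,t)=t^{-1}F_{\chi(t\,\cdot)}(rt^{-1/\alpha})$ and, uniformly in $\chi$:
$$|K_\chi(r,t)|\leq C_1t^{-\beta}P_t(r),\qquad |F_\chi^{(j)}(\xi)|\leq C\big(1+|\xi|^{\alpha-1-j}\big)\quad\mbox{for }j=1,2,\ \xi\neq0.$$
\item[(ii)] $K_\chi$ is continuous on $\R\times(0,\infty)$. If $\chi$ is continuous near $t_0$ and $r_0\neq0$, then near $(r_0,t_0)$ the function $K_\chi$ is $C^2$ and $\partial_tK_\chi=LK_\chi$. If $\chi=0$ near $t_0$, then $K_\chi$ is smooth and solves this equation near $(0,t_0)$ as well.
\item[(iii)] Let $K\doteq K_{\mathbf 1_{[1,\infty)}}$. Then $K(\cdot,1)=P_1$, and for $t\geq1$:
$$K(0,t)=P_t(0)\Big(1-\big(1-\tfrac1t\big)^\beta\Big)>0,\qquad K(\cdot,t)\geq0,\qquad\int_\R K(r,t)\dd r=t^{-\beta}.$$
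\end{enumerate}
\end{lemma}
\begin{proof}
{\bf 1.} The identity in (i) is a change of variables, so we may take $t=1$. For $\tau<\frac12$, (\ref{der}) gives $|\partial_r^j(P_1-P_{1-\tau})|\leq C\tau P_1$. Hence:
$$|F_\chi^{(j)}(\xi)|\leq CP_1(\xi)+C\int_0^{1/2}\frac{h\dd h}{(h^{1/\alpha}+|\xi|)^{1+\alpha+j}}.$$
For $j=0$ the integral is at most $C\min\{1,|\xi|^{-1-\alpha}\}$, because $\alpha>1$. For $j=1,2$ the integral extended to $(0,\infty)$ converges, because $\alpha<2$, and it equals $C|\xi|^{\alpha-1-j}$.

\smallskip

{\bf 2.} To prove (ii), fix a small $\rho>0$. The part of $K_\chi$ coming from $\tau<t_0-\rho$ is a smooth solution near $\R\times\{t_0\}$, since each derivative of its integrand is $O(\tau^{-\beta})$. The rest is a multiple of $P_t$ minus:
$$\int_{t_0-\rho}^t\beta\chi(\tau)\tau^{-1-\beta}P_{t-\tau}(r)\dd\tau.$$
This integral is uniformly $O(\rho^\beta)$ for $|t-t_0|<\rho$, which proves continuity. It vanishes if $\chi=0$ near $t_0$. If $\chi$ is continuous near $t_0$, it is a $C^2$ solution for $r\neq0$, as there $P$ is smooth up to $t=0$ and $P_0=0$. Here $L$ passes under the integral because the functions $P_h$ have unit mass and are bounded in $C^2$ near $r_0$, uniformly in $h$.

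\smallskip

{\bf 3.} For $t\geq 1$ we have $K=P_t-\beta\int_1^t\tau^{-1-\beta}P_{t-\tau}\dd\tau$, which gives $K(\cdot,1)$ and the mass. The value at $r=0$ follows from $P_h(0)=P_1(0)h^{\beta-1}$ and:
$$\beta\int_1^t\tau^{-1-\beta}(t-\tau)^{\beta-1}\dd\tau=-\frac1t\Big[\big(\frac t\tau-1\big)^\beta\Big]_{\tau=1}^{\tau=t}=\frac{(t-1)^\beta}t.$$
A negative infimum of $K+\frac\theta{T'-t}$ on $\R\times[1,T')$, with $\theta>0$, would be attained at a point with $r\neq0$ and $t>1$. There $\partial_tK<0\leq LK$, contrary to (ii). Thus $K\geq0$.
\end{proof}

\section{Comparison with radial barriers}\label{sec3}

In view of Theorem \ref{th3}, a smooth radial solution need not be a valid barrier. The next result shows that non-degenerate spheres of maxima cause no harm.

\begin{theorem}\label{comp}
Let $u$ be a subsolution on $\R^N\times[T,\infty)$ that vanishes at infinity. Let $B:\R\times[T,T']\to\R$ be continuous and even in $r$, and let it tend to a constant $\ell\geq0$ as $|r|\to\infty$, uniformly in $t$. Assume that $u(x,T)\leq B(|x|,T)$ for all $x$. Assume also that at each $(x,t)\in\R^N\times(T,T')$ where $u(x,t)>B(|x|,t)$, we have, with $r=|x|$:
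\begin{enumerate}[leftmargin=8mm]
\item[(a)] $B(|\cdot|,\cdot)$ is $C^2$ near $(x,t)$, and $\partial_tB(r,t)\geq LB(r,t)$;
\item[(b)] $r=0$, or $\partial_rB(r,t)\neq0$, or $\partial_r^2B(r,t)<0$.
\end{enumerate}
Then $u(x,t)\leq B(|x|,t)$ on $\R^N\times[T,T']$.
\end{theorem}
\begin{proof}
{\bf 1.} Suppose the contrary and put $\tilde B=B+\frac\theta{T'-t}$. For small $\theta>0$ the function $u(x,t)-\tilde B(|x|,t)$ attains a positive maximum $m_0$ at a point $(x_0,t_0)$ with $T<t_0<T'$. Let $r_0=|x_0|$. We contradict (a) by showing that:
\begin{equation}\label{goal}
\partial_t\tilde B(r_0,t_0)\leq LB(r_0,t_0).
\end{equation}
If $r_0=0$ or $\partial_rB(r_0,t_0)\neq0$, then every line allowed by Definition \ref{def} passes through the origin, and (\ref{goal}) follows.

\smallskip

{\bf 2.} Let now $r_0>0$ and $\partial_rB=0>\partial_r^2B$ at $(r_0,t_0)$. We shift the test function, in the spirit of the treatment of vanishing gradients in level set equations \cite{CGG}. For $\lambda,h>0$ set:
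$$B^\lambda\doteq\tilde B+\lambda\min\big\{(|r|-r_0)^4+(t-t_0)^4,1\big\},\qquad m_h\doteq\sup\big(u(x,t)-B^\lambda(|x|+h,t)\big).$$
Since $B$ is uniformly continuous, for small $h$ this supremum is attained at points $(x_h,t_h)$, and $(|x_h|,t_h)\to(r_0,t_0)$ as $h\to0$. Near $(r_0,t_0)$ the function $B^\lambda$ is strictly concave in $r$. In particular:
$$m_h\geq u(x_0,t_0)-B^\lambda(r_0+h,t_0)>m_0.$$
If $\partial_rB^\lambda(|x_h|+h,t_h)$ were zero, concavity would give $B^\lambda(|x_h|+h,t_h)\geq B^\lambda(|x_h|,t_h)$, and so $m_h\leq m_0$. Hence the test function has a non-zero radial gradient at $(x_h,t_h)$, and:
$$\partial_tB^\lambda(|x_h|+h,t_h)\leq L\big[B^\lambda(|\cdot|+h,t_h)\big](|x_h|).$$
We let $h\to0$, using dominated convergence, and then $\lambda\to0$. This yields (\ref{goal}).
\end{proof}

\begin{corollary}\label{ab}
For $u$ as in Theorem \ref{th1} and $t\geq1$, define:
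$$a(t)\doteq\inf_{x}\frac{u(x,t)}{P_t(|x|)},\qquad b(t)\doteq\sup_x\frac{u(x,t)}{P_t(|x|)}.$$
Then $a$ is non-decreasing, $b$ is non-increasing, and $-CA\leq a\leq b\leq CA$. If $u_0\geq0$ and $u_0\not\equiv0$, then $a(1)$ is bounded below by a positive constant depending only on $s$ and $u_0$.
\end{corollary}
\begin{proof}
By Lemma \ref{decay} we may apply Theorem \ref{comp} to $\pm u$. The barrier $CAP_{t+1}$ gives the bounds, and the barriers $kP_t$ with $k\neq0$ give monotonicity. For the last claim, choose $z\in\R^N$ and an even $0\leq\varphi\in C_c^\infty(\R)$, non-trivial and non-increasing on $[0,\infty)$, with $u_0\geq\varphi(|\cdot-z|)$. For $r,t>0$:
$$\partial_r(P_t*\varphi)(r)=\int_0^\infty\varphi'(\rho)\big(P_t(r-\rho)-P_t(r+\rho)\big)\dd\rho<0.$$
Thus $-P_t*\varphi$ is a valid barrier for $-u(\cdot+z,\cdot)$. We get $u(x,1)\geq(P_1*\varphi)(|x-z|)$, which by (\ref{BG}) exceeds a positive multiple of $P_1(|x|)$.
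\end{proof}

A sink at the origin destroys the monotonicity of $P_t$. When its total mass is small, condition (b) survives.

\begin{lemma}\label{ring}
There is $c_0\in(0,\frac12)$, depending only on $s$, with the following property. Let $b>0$, $t>1$, and let $\sigma\geq0$ be bounded and Borel with $\int_1^t\sigma\leq c_0b$. Put $B=bP_t-\int_1^t\sigma(\tau)P_{t-\tau}\dd\tau$. If $r>0$ and $\partial_rB(r)=0$, then $\partial_r^2B(r)<0$.
\end{lemma}
\begin{proof}
By (\ref{BG}), at such $r$ we have:
\begin{equation}\label{crit}
\int_1^t\sigma P^{(3)}_{t-\tau}\dd\tau=bP_t^{(3)},\qquad\partial_r^2B=4\pi^2r^2\Big(bP_t^{(5)}-\int_1^t\sigma P^{(5)}_{t-\tau}\dd\tau\Big).
\end{equation}
Write $d(h)=h^{1/\alpha}+r$ and set:
$$\vartheta=\frac1{2C_0^2},\qquad c_0=\frac{\vartheta^{3+\alpha}}{2C_0^2},\qquad S=\{\tau\in(1,t);\ d(t-\tau)\leq\vartheta d(t)\}.$$
For $\tau\notin S$ there holds $P^{(3)}_{t-\tau}\leq C_0^2\vartheta^{-3-\alpha}P_t^{(3)}$. So the first identity in (\ref{crit}) implies $\int_S\sigma P^{(3)}_{t-\tau}\geq\frac b2P_t^{(3)}$. Since the ratio $d(h)^2P_h^{(5)}/P_h^{(3)}$ lies in $[C_0^{-2},C_0^2]$, we conclude:
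$$\int_S\sigma P^{(5)}_{t-\tau}\dd\tau\geq\frac{1}{C_0^2\vartheta^2d(t)^2}\cdot\frac b2P_t^{(3)}\geq\frac{b}{2C_0^4\vartheta^2}P_t^{(5)}=2bP_t^{(5)}.\qedhere$$
\end{proof}

\section{Coupled barriers and convergence to the radial profile}\label{sec4}

Fix $T\geq1$, $\ell\geq0$, and numbers $a\neq0$, $b>0$, $\delta>0$ such that:
\begin{equation}\label{adm}
\delta\leq\min\{b-a,\,c_0b\},\qquad\mbox{and}\quad\delta\leq c_0|a|\ \mbox{ in case }a<0.
\end{equation}
Given a Borel $\chi:(0,\infty)\to[0,1]$ that vanishes on $(0,T)$, put $\bar\chi=\mathbf 1_{[1,\infty)}-\chi$ and $I=\beta\int_1^\infty\chi\tau^{-1-\beta}\dd\tau\in[0,1]$. For $t\geq T$ define:
\begin{equation}\label{V}
\begin{split}
V^+&\doteq bP_t-\delta\beta\int_1^t\frac{\chi(\tau)}{\tau^{1+\beta}}P_{t-\tau}\dd\tau=(b-\delta I)P_t+\delta K_\chi,\\
V^-&\doteq aP_t-\ell+\delta\beta\int_1^t\frac{\bar\chi(\tau)}{\tau^{1+\beta}}P_{t-\tau}\dd\tau=(a+\delta-\delta I)P_t-\ell-\delta K_{\bar\chi}.
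\end{split}
\end{equation}
Neither the values $V^\pm(\cdot,T)$ nor the difference:
\begin{equation}\label{gap}
V^+-V^-=(b-a-\delta)P_t+\ell+\delta K
\end{equation}
depend on $\chi$. We identify even functions of $r$ with radial functions of $x$.

\begin{proposition}\label{feed}
Let $u$ be a solution on $\R^N\times[T,\infty)$ that vanishes at infinity, and assume (\ref{adm}). If $V^-\leq u\leq V^+$ at time $T$, then there exists $\chi$ as above, continuous on $[T,\infty)$, such that $V^-\leq u\leq V^+$ at all times $t\geq T$.
\end{proposition}
\begin{proof}
{\bf 1.} By (\ref{gap}) and Lemma \ref{lemK} (iii), the function $D(t)=(V^+-V^-)(0,t)$ is continuous and positive on $[T,\infty)$. Let $\Pi(k)=\min\{1,\max\{0,k\}\}$. We determine $\chi$ from the equation:
\begin{equation}\label{rule}
\chi(t)=\Pi\Big(\frac{V^+(0,t)-u(0,t)}{D(t)}\Big)\qquad\mbox{for }t\geq T.
\end{equation}
On a bounded interval $[T,T']$, the right hand sides corresponding to two continuous functions $\chi_1,\chi_2$ are continuous, and differ by at most a constant times $\int_T^t(t-\tau)^{\beta-1}|\chi_1-\chi_2|\dd\tau$. The right hand side is therefore a contraction of $C([T,T'];[0,1])$ in the norm $\sup e^{-kt}|\chi(t)|$, for large $k$. Hence (\ref{rule}) has a unique continuous solution on $[T,\infty)$.

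\smallskip

{\bf 2.} We apply Theorem \ref{comp} to $u$ and $B=V^+$. For $r>0$, conditions (a) and (b) follow from Lemma \ref{lemK} (ii) and Lemma \ref{ring}, as the sink has mass at most $\delta\leq c_0b$. If $u(0,t_0)>V^+(0,t_0)$, then $\chi=0$ near $t_0$ by (\ref{rule}). So (a) holds at $(0,t_0)$ too, and we get $u\leq V^+$.

Next, we take $-u$ and $B=-V^-$. For $r>0$, condition (a) holds as before. Condition (b) follows from $\partial_rV^-<0$ when $a>0$, and from Lemma \ref{ring} when $a<0$. If $u(0,t_0)<V^-(0,t_0)$, then the quotient in (\ref{rule}) exceeds $1$ near $t_0$. There $\bar\chi=0$, so (a) holds at $(0,t_0)$. Hence $u\geq V^-$.
\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{th1}}

{\bf 1.} By Corollary \ref{ab}, the functions $a(t),b(t)$ have limits $a_\infty\leq b_\infty$. We will show that these coincide. Their common value $M$ then satisfies $E(t)\leq b(t)-a(t)$.

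Let $t_0\geq1$, and let $a=a(t_0)\neq0$, $b=b(t_0)>0$ and $\delta$ obey (\ref{adm}). Rescale $u$ by (\ref{scal}) with $\lambda=t_0$, and apply Proposition \ref{feed} with $T=1$ and $\ell=0$. In view of (\ref{V}) and Lemma \ref{lemK} (i), we obtain:
\begin{equation}\label{iter}
b(t)-a(t)\leq b(t_0)-a(t_0)-\delta+2C_1\delta\Big(\frac{t_0}t\Big)^\beta\qquad\mbox{for all }t\geq t_0.
\end{equation}

\smallskip

{\bf 2.} Assume that $a(T_0)>0$ for some $T_0\geq1$. Fix $\Lambda>1$ with $2C_1\Lambda^{-\beta}\leq\frac12$ and let $T_n=\Lambda^nT_0$. As long as $(b-a)(T_n)>c_0b(T_n)$, we may use $\delta=c_0b(T_n)$ in (\ref{iter}), to get:
$$(b-a)(T_{n+1})\leq(b-a)(T_n)-\frac{c_0}2a(T_0).$$
Consequently $(b-a)(T_n)\leq c_0b(T_n)$ for some $n\leq\frac{2b(T_0)}{c_0a(T_0)}$. Then either $(b-a)(T_n)=0$, or $\delta=(b-a)(T_n)$ is admissible in (\ref{iter}). In both cases:
$$b(t)-a(t)\leq C\,b(T_0)\Big(\frac{T_n}t\Big)^\beta\qquad\mbox{for all }t\geq T_0.$$
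For $u_0\geq0$, $u_0\not\equiv0$, Corollary \ref{ab} allows for $T_0=1$, and this proves the last assertion of the theorem. If $b(T_0)<0$ for some $T_0$, we argue with $-u$. It remains to show that $a_\infty=b_\infty=0$ when $a(t)\leq0\leq b(t)$ for all $t$.

\smallskip

{\bf 3.} If $a_\infty<0<b_\infty$, then $\delta=c_0\min\{|a_\infty|,b_\infty\}$ is admissible for every $t_0$. Letting $t\to\infty$ and then $t_0\to\infty$ in (\ref{iter}) gives a contradiction. Up to a change of sign, we are left to exclude the case $a_\infty=0<b_\infty$.

Let $\kappa\in(0,\frac12)$ be small. After rescaling from a late time and multiplying $u$ by a positive constant, we may assume that:
$$-\kappa\leq a(t)\leq0\quad\mbox{for }t\geq1,\qquad b(1)=1,\qquad b_\infty\geq1-\kappa.$$
We apply Proposition \ref{feed} with $T=1$, $a=\kappa$, $b=1$, $\delta=c_0$ and $\ell=2\kappa P_1(0)$, noting that $V^-(\cdot,1)\leq-\kappa P_1$. The bound $u\leq V^+$ gives $b_\infty\leq1-c_0I$, so $c_0I\leq\kappa$. Keeping only $\tau\in(1,2)$ in the integral defining $V^-$, we get for $|x|\leq2$ and $t\in[3,4]$:
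$$u(x,t)\geq\big(c_0(1-2^{-\beta})-\kappa\big)\min_{h\in[1,3]}P_h(2)-\ell\geq2c_1,$$
where $c_1>0$ depends only on $s$, provided that $\kappa$ is small.

Fix a non-trivial, smooth, even $\varphi$ supported in $[-1,1]$, with $0\leq\varphi\leq c_1$. For $|r|>2$ we have $L\varphi\geq cP_3$ and $|LP_3|\leq CP_3$. Hence there is $\lambda>0$, depending only on $s$, such that for all $\kappa<\lambda$ the function:
$$W(r,t)=\varphi(r)+\big(\lambda(t-3)-\kappa\big)P_3(r),\qquad t\in[3,4],$$
satisfies $W\leq2c_1$ everywhere and $\partial_tW\leq LW$ for $|r|>2$. Thus $W\leq u$ when $|x|\leq2$, and also when $t=3$. For $r>2$, the derivative $\partial_rW$ vanishes only at the time $t_*=3+\kappa/\lambda$. Theorem \ref{comp}, applied to $-u$ and $-W$ on $[3,t_*]$ and then on $[t_*,4]$, yields $u(\cdot,4)\geq(\lambda-\kappa)P_3$. So $a(4)>0$, which is a contradiction. \qed

\section{Misaligned directions and optimality of the rate}\label{sec5}

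In this section we prove Theorem \ref{th2}. We first estimate the error caused by a small non-radial perturbation of the kernel. As in \cite[Lemma 3.3]{L}, it is split into a part quadratic in the angle and a part governed by a modulus of continuity. Denote $\nu\doteq\frac12(\alpha-1)(2-\alpha)$.

\begin{lemma}\label{tilt}
Let $f$ be continuous on $\R^N$ and $C^2$ away from the origin, with:
\begin{equation}\label{fb}
|f|\leq C_2,\qquad|\nabla^jf(z)|\leq C_2\big(1+|z|^{\alpha-1-j}\big)\quad\mbox{for }j=1,2.
\end{equation}
Let $w=MP_1(|\cdot|)+\kappa f$, where $M\in[\frac12,1]$ and $\kappa\in(0,1)$. There are $c,C>0$, depending only on $s$ and $C_2$, such that if $R\geq2$, $\kappa R^5\leq c$ and $R^{-1}\leq|z|\leq R$, then $\nabla w(z)\neq0$ and:
$$\big|\Delta_\infty^sw(z)-L_{\hat z}w(z)\big|\leq CR^{12}\kappa^{1+\nu},\qquad\mbox{where }\hat z=\frac z{|z|}.$$
\end{lemma}
\begin{proof}
{\bf 1.} By (\ref{BG}) we have $-P_1'(|z|)\geq cR^{-4}$, whereas $|\nabla f(z)|\leq CR$. So $\nabla w(z)\neq0$ for small $\kappa R^5$, and the vector $y=-\frac{\nabla w(z)}{|\nabla w(z)|}$ satisfies $m\doteq|y-\hat z|\leq C\kappa R^5$. Note that $\Delta^s_\infty w(z)=L_yw(z)$.

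Write $P_1(r)=\Psi(r^2)$. By (\ref{BG}), both $\Psi'$ and $\Psi''$ are bounded on $[0,\infty)$. Put $k_\pm=(|z|\pm\eta)^2$ and $\varrho=\eta|z|m^2\leq k_+-k_-$. Then $|z\pm\eta y|^2=k_\pm\mp\varrho$, so the integrand in $(L_y-L_{\hat z})[P_1(|\cdot|)](z)$ equals:
$$\int_0^\varrho\big(\Psi'(k_-+\lambda)-\Psi'(k_+-\lambda)\big)\dd\lambda.$$
Its absolute value is at most $Cm^2\eta|z|\min\{1,\eta|z|\}$. Integrating against $\mu_s$, we obtain:
$$\big|(L_y-L_{\hat z})[P_1(|\cdot|)](z)\big|\leq Cm^2|z|^\alpha\leq C\kappa^2R^{12}.$$

\smallskip

{\bf 2.} By (\ref{fb}), the function $f$ is H\"older continuous on $\R^N$ with exponent $\alpha-1$, and $|\nabla^2f|\leq CR^2$ on $B_{1/(2R)}(z)$. Splitting the integral at $\rho=\kappa^{(\alpha-1)/2}/(2R)$ results in:
$$\big|(L_y-L_{\hat z})f(z)\big|\leq CR^2\rho^{2-\alpha}+C\int_\rho^\infty(\eta m)^{\alpha-1}\dd\mu_s(\eta)\leq CR^2\kappa^\nu+C\frac{m^{\alpha-1}}\rho\leq CR^6\kappa^\nu.$$
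The two bounds together give the claim.
\end{proof}

The distortion will be carried by the self-similar function obtained for $\chi\equiv1$:
$$K_*(r,t)\doteq K_{\mathbf 1_{(0,\infty)}}(r,t)=t^{-1}F(\xi),\qquad\xi=rt^{-1/\alpha}.$$
To keep contact points away from the origin and from infinity, we use the corrector:
$$Y(r,t)\doteq t^{-1-\omega}H(\xi),\qquad H(\xi)\doteq(1+|\xi|)^{-\alpha-\frac12},\qquad\omega\doteq\frac{\nu\beta(\alpha-1)}{31}.$$

\begin{lemma}\label{corr}
\begin{enumerate}[leftmargin=8mm]
\item[(i)] For $t\geq2$ we have $|K_*-K|\leq Ct^{-1}P_t$. Moreover $F(0)=0$, and for $\xi\neq0$:
$$0<F(\xi)\leq C\min\big\{|\xi|^{\alpha-1},(1+|\xi|)^{-1-\alpha}\big\}.$$
\item[(ii)] There is $\Lambda_0>0$ such that, with $q(t)\doteq\frac34+\frac{\Lambda_0}\omega t^{-\omega}$, for every constant $k\geq\frac1{10}$:
$$(\partial_t-L)(kqK_*-Y)\leq-\tfrac18t^{-2-\omega}H(\xi)\qquad\mbox{for }r\neq0.$$
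\end{enumerate}
\end{lemma}
\begin{proof}
{\bf 1.} The first bound follows from (\ref{der}), since $K_*-K=K_{\mathbf 1_{(0,1)}}$. It shows that $tK(t^{1/\alpha}\,\cdot,t)\to F$ as $t\to\infty$, uniformly and in $L^1$. By Lemma \ref{lemK} (iii) we get $F\geq0$, $F(0)=0$ and $\int F=1$. A zero $\xi_0\neq0$ of $F$ would make $(\xi_0,1)$ a minimum point of $K_*$, where $\partial_tK_*=0<LK_*$. This is excluded by Lemma \ref{lemK} (ii). The upper bounds on $F$ follow from Lemma \ref{lemK} (i).

\smallskip

{\bf 2.} We compute:
$$(\partial_t-L)(kqK_*-Y)=-t^{-2-\omega}\big(k\Lambda_0F+G\big),\qquad G\doteq-(1+\omega)H-\frac{\xi H'}\alpha-LH.$$
As $|\xi|\to\infty$ we have $LH=O(|\xi|^{-1-\alpha})=o(H)$, because $H$ is integrable. Hence $G/H\to\frac1{2\alpha}-\omega>\frac18$. Further, the function $H+(\alpha+\frac12)|\xi|$ has a bounded Lipschitz derivative, so its image under $L$ is bounded, while $L|\xi|=c|\xi|^{1-\alpha}$. Hence $G\to+\infty$ as $\xi\to0$. It follows that $G\geq\frac18H$ outside of a compact subset of $\R\setminus\{0\}$. On that subset $G$ is bounded and $F\geq c$, so it suffices to take $\Lambda_0$ large.
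\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{th2}}

{\bf 1.} Since $\omega<\frac1\alpha$ and $P_1\leq CH$, Lemma \ref{corr} (i) allows us to fix $T\geq2$ with:
\begin{equation}\label{T}
q(T)\leq1,\qquad (K_*-Y)(\cdot,T)\leq K(\cdot,T).
\end{equation}
Let $g(x)=\frac1{10}+\frac45\frac{x_1^2}{|x|^2}\in[\frac1{10},\frac9{10}]$ and define:
$$Z^-\doteq gqK_*-Y,\qquad Z^+\doteq(1-g)qK_*-Y.$$
Both functions extend continuously to $x=0$, as $F(0)=0$. For a small $\delta\in(0,c_0)$, chosen below in terms of $s$ only, we set:
$$u_0\doteq P_T-\delta\max\{Z^+(\cdot,T),0\}.$$
By Lemma \ref{corr} (i), the second term is supported in a compact subset of $\R^N\setminus\{0\}$. Thus $u_0$ is Lipschitz, and radial outside of a compact set. Let $u$ be any solution of (\ref{CP}), with time shifted so that $u(\cdot,T)=u_0$.

Take $a=1-\delta$, $b=1$ and $\ell=0$ in (\ref{V}). Then $V^+-V^-=\delta K$ and $V^+(\cdot,T)=P_T$. At time $T$, both $\max\{Z^+,0\}$ and $\max\{Z^+,0\}+Z^-$ are at most $K$, by (\ref{T}). Therefore:
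\begin{equation}\label{sand}
V^-\leq u\leq V^+\qquad\mbox{and}\qquad W^-\doteq V^-+\delta Z^-\leq u\leq V^+-\delta Z^+\doteq W^+
\end{equation}
at time $T$. In particular $(1-\delta)P_T\leq u_0\leq P_T$. We fix $\chi$ as in Proposition \ref{feed}, so that the first pair of inequalities persists for all $t\geq T$. We now show that the second pair persists too.

\smallskip

{\bf 2.} Suppose that $W^->u$ somewhere. Then, for suitable $\theta>0$ and $T'>T$, the function $W^--u-\frac\theta{T'-t}$ attains a positive maximum at a point $(x,t)$ with $T<t<T'$. Put $z=xt^{-1/\alpha}$. Since $u\geq V^-$, we have $Z^-(x,t)>0$, and so $F(|z|)>t^{-\omega}H(|z|)$. Lemma \ref{corr} (i) implies that:
$$R^{-1}\leq|z|\leq R,\qquad\mbox{where }R\doteq Ct^{2\omega/(\alpha-1)}\geq2.$$
In particular $W^-$ is $C^2$ near $(x,t)$. By (\ref{V}), at this fixed time we may write:
$$t^{1/\alpha}W^-(t^{1/\alpha}\,\cdot,t)=(1-\delta I)P_1+\kappa f,\qquad\kappa=\delta t^{-\beta},\qquad f=-F_{\bar\chi(t\,\cdot)}+q(t)gF-t^{-\omega}H.$$
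Lemmas \ref{lemK} (i) and \ref{corr} (i) show that $f$ obeys (\ref{fb}), with $C_2$ depending only on $s$. The choice of $\omega$ gives:
\begin{equation}\label{small}
\kappa R^5\leq t^\omega R^{15}\kappa^\nu\leq C\delta^\nu t^{\frac{31\omega}{\alpha-1}-\nu\beta}=C\delta^\nu.
\end{equation}
For small $\delta$, Lemma \ref{tilt} thus yields $\nabla W^-(x,t)\neq0$ and, after scaling back:
$$\big|\Delta_\infty^sW^--L_{\hat z}W^-\big|(x,t)\leq Ct^{-1-1/\alpha}R^{12}\kappa^{1+\nu}=C\delta t^{-2}R^{12}\kappa^\nu.$$
On the line through $x$ and the origin, the even function $g$ is constant. Hence Lemma \ref{lemK} (ii) and Lemma \ref{corr} (ii) give:
$$\big(\partial_tW^--L_{\hat z}W^-\big)(x,t)\leq-\tfrac\delta8t^{-2-\omega}H(|z|)\leq-c\,\delta t^{-2-\omega}R^{-3}.$$
By (\ref{small}), the last two bounds imply $\partial_tW^-<\Delta_\infty^sW^-$ at $(x,t)$, if $\delta$ is small. This contradicts the fact that $-u$ is a subsolution. So $u\geq W^-$. The inequality $u\leq W^+$ is proved in the same way, now with $f=F_{\chi(t\,\cdot)}-q(t)(1-g)F+t^{-\omega}H$.

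\smallskip

{\bf 3.} Since $g(e_1)=1-g(e_2)=\frac9{10}$, the bounds (\ref{sand}) yield, for $r>0$ and $t\geq T$:
$$t\big(u(re_1,t)-u(re_2,t)\big)\geq\delta t\big(\tfrac95qK_*-K-2Y\big)(r,t).$$
For $r=(t-T)^{1/\alpha}$, the right hand side converges to $\delta(\frac95\cdot\frac34-1)F(1)>0$ as $t\to\infty$. It remains to undo the time shift and to note that $P_t(t^{1/\alpha})=P_1(1)t^{\beta-1}$. \qed

\section{The averaging operator $\A_\epsilon$ and non-uniqueness}\label{sec6}

At a critical point, nothing forces the two extremal directions in $\A_\epsilon$ to be opposite. We prove Theorem \ref{th3} by making use of this on a sphere of local maxima. For a smooth radial $f$ with $\nabla f(e_1)=0$, consider the continuous function of the unit vector $y$:
$$J_f(y)\doteq\int_0^\infty\big(f(e_1+\eta y)-f(e_1)\big)\dd\mu_s(\eta).$$

\begin{lemma}\label{datum}
There is an even $0\leq U_0\in C_c^\infty(\R)$ such that $U_0=0$ on $[\frac12,\frac9{10}]$, $U_0(1)=1$, $U_0<1$ on $[\frac12,\infty)\setminus\{1\}$, and for $u_0=U_0(|\cdot|)$:
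$$LU_0(1)>0,\qquad\max J_{u_0}+\min J_{u_0}<LU_0(1).$$
\end{lemma}
\begin{proof}
Let $y_0=\frac1{\sqrt2}(e_2-e_1)$. The ray $e_1+\eta y_0$ misses $\bar B_{1/2}(0)$, and:
$$c_2\doteq\mu_s\big(\{\eta>0;\ |e_1+\eta y_0|<\tfrac9{10}\}\big)>0.$$
Take an even $\psi\in C_c^\infty(\R;[0,1])$, vanishing on $[0,\frac9{10}]$ and equal to $1$ only at $\pm1$, where all its derivatives vanish. Then $J_\psi(y_0)\leq-c_2$. After stretching $\psi$ on $[1,\infty)$ we also have $J_\psi(e_1)>-\frac{c_2}2$. Let $\varphi$ be smooth and even, strictly decreasing on $[0,\frac12]$ and zero on $[\frac12,\infty)$. We set $U_0=\Lambda\varphi+\psi$.

Since $J_\varphi(y_0)=J_\varphi(e_1)=0$, we have $\min J_{u_0}<J_{u_0}(e_1)-\frac{c_2}2$. Next, $|e_1+\eta y|>|1-\eta|$ for $y\neq-e_1$, so $J_\varphi$ attains its positive maximum only at $-e_1$. The maximisers $y_\Lambda$ of $J_{u_0}$ therefore tend to $-e_1$ as $\Lambda\to\infty$, and:
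$$\max J_{u_0}-J_{u_0}(-e_1)\leq J_\psi(y_\Lambda)-J_\psi(-e_1)\to0.$$
As $LU_0(1)=J_{u_0}(e_1)+J_{u_0}(-e_1)$, both claims hold for large $\Lambda$.
\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{th3}}

{\bf 1.} Let $U$ be even in $r$, and let $\phi$ touch $U(|x|,t)$ from above or from below at $(x_0,t_0)$. If $x_0\neq0$, then $\nabla\phi(x_0,t_0)$ is parallel to $x_0$. So in all cases Definition \ref{def} allows a line through the origin, and the restriction of $\phi$ to that line touches $U$. Thus each viscosity inequality for $\partial_tU=LU$ at $(|x_0|,t_0)$ implies the corresponding inequality for (\ref{CP}) at $(x_0,t_0)$. In particular $v$ is a solution, with $U_0$ as in Lemma \ref{datum}.

\smallskip

{\bf 2.} To prove (i), fix $k<LU_0(1)$ and $\rho\in(0,\frac1{10})$ such that:
\begin{equation}\label{k}
\Big(\sup_{|y|=1}+\inf_{|y|=1}\Big)\int_\rho^\infty\big(u_0(e_1+\eta y)-1\big)\dd\mu_s(\eta)<k.
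\end{equation}
The iterates $u^j=\A_\epsilon^ju_0$ are radial, continuous and bounded by $\|u_0\|_{L^\infty}$. Let $m_j$ be the maximum of $u^j$ on the annulus $\{||x|-1|\leq2\rho\}$, attained at a point $x_j=|x_j|e_1$. Then $m_0=1$.

Suppose that $u_\epsilon\to v$ locally uniformly along a sequence. By taking first $t_0$ and then $\epsilon$ small, we make all $u^j$ with $j\tau_\epsilon\leq t_0$ as close to $u_0$ as we wish on any given compact set. Then $m_j$ is close to $1$ and $x_j$ is close to $e_1$. In particular $B_\rho(x_j)$ lies in the annulus. For $(j+1)\tau_\epsilon\leq t_0$ and $\epsilon<\rho$, we get:
\begin{equation*}
\begin{split}
\frac{m_{j+1}-m_j}{\tau_\epsilon}&=\Big(\sup_{|y|=1}+\inf_{|y|=1}\Big)\int_\epsilon^\infty\big(u^j(x_{j+1}+\eta y)-m_j\big)\dd\mu_s(\eta)\\
&\leq\Big(\sup_{|y|=1}+\inf_{|y|=1}\Big)\int_\rho^\infty\big(u^j(x_{j+1}+\eta y)-m_j\big)\dd\mu_s(\eta)\leq k.
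\end{split}
\end{equation*}
The first inequality holds because the integrand is non-positive for $\eta<\rho$, and the second follows from (\ref{k}). Summing in $j$ and passing to the limit gives $v(e_1,t)\leq1+kt$ for $t<t_0$. This contradicts $\partial_tv(e_1,0)=LU_0(1)>k$.

\smallskip

{\bf 3.} To prove (ii), we hold the sphere of maxima down by an obstacle. Fix a smooth even $Q\geq1$, with $Q=1$ on $[\frac34,\infty)$ and $Q>U_0$ on $[0,\frac9{10}]$. Let $U_n$ be the bounded classical solution of the semilinear problem:
$$\partial_tU_n=LU_n-f_n,\qquad f_n=n\max\{U_n-Q,0\},\qquad U_n(\cdot,0)=U_0.$$
The maximum principle gives $0\leq U_n\leq P_t*U_0$ and $U_n\leq Q+\frac1n\|LQ\|_{L^\infty}$. So the functions $f_n$ are uniformly bounded, and by Duhamel's formula the $U_n$ are equicontinuous. A subsequence converges locally uniformly to an even $U$ with $0\leq U\leq\min\{Q,P_t*U_0\}$. By stability of viscosity inequalities under locally uniform, bounded limits \cite{BI}, $U$ is a subsolution of $\partial_tU=LU$, and a supersolution on $\{U<Q\}$. Choose $t_1>0$ so small that:
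$$U<Q\ \mbox{ on }[0,\tfrac9{10}]\times[0,t_1],\qquad(P_{t_1}*U_0)(1)>1.$$

For $h\in[0,t_1]$, let $U^h=U$ up to time $h$, and $U^h(\cdot,t)=P_{t-h}*U(\cdot,h)$ afterwards. We claim that $u^h=U^h(|\cdot|,\cdot)$ solves (\ref{CP}). The linear viscosity inequalities extend to the time $t=h$, by the usual penalisation with $\frac\theta{h-t}$. In view of step 1, it remains to consider $\phi\leq u^h$ with equality at a point $(x_0,t_0)$ where $t_0\leq h$ and $U=Q$. There $|x_0|>\frac9{10}$ and $\phi(x_0,t_0)=1$, whereas $\phi(x,t)\leq1$ for $|x|\geq\frac34$ and $t\leq t_0$. Hence $\nabla\phi(x_0,t_0)=0$. For a unit vector $y\perp x_0$, which exists as $N\geq2$, we obtain the required inequality:
$$\partial_t\phi(x_0,t_0)\geq0\geq L_y\phi(x_0,t_0).$$

Finally, by dominated convergence, the constant of $u^h$ in Theorem \ref{th1} is:
$$M(h)=\lim_{t\to\infty}\frac{u^h(0,t)}{P_t(0)}=\int_\R U(r,h)\dd r,$$
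and it is continuous in $h$. We have $U(\cdot,t_1)\leq P_{t_1}*U_0$, with strict inequality at $r=1$. So $M(t_1)<M(0)$, and every value in between is attained. \qed

\end{document}
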